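\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{properties}[theo]{Properties}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{de}[theo]{Definition}
\newtheorem{remark}{Remark}

\title{Bistability guarantees a traveling front exactly when\\ there is no negative feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
A scalar reaction-diffusion equation with two stable states and one unstable state always has a traveling front
joining the stable states. The same holds for cooperative systems. For systems with neither a comparison principle
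nor an energy, fronts have been constructed model by model. We ask whether bistability of the kinetics is enough in
general, and we show that it is not.

We determine all the interaction graphs for which it is enough. Given the signs of the interactions between $n$
species and their diffusion rates, every bistable system with these signs has a front if and only if the graph has no
negative feedback cycle. If there is such a cycle then, in any given space dimension, an open set of bistable systems
has no front, even in the generalized sense of transition fronts. This happens for two species with equal diffusion
rates, for predator-prey interactions, for three competitors, and for a system of FitzHugh--Nagumo form.

The obstruction is a gap in the speeds at which one of the stable states can be invaded. Scalar comparison forces the
speed of the other state into this gap. The invasion then splits, and a fast disturbance runs ahead of it although
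there is no equilibrium to fill the region between them.
}

\section{Introduction}

\subsection{Does bistability produce a front?}

When a medium has two stable uniform states, their competition is usually described by a traveling front, whose
direction tells which state wins. For a single equation this description is complete. If the reaction term has two
stable zeros and one zero in between, a front exists, its speed is unique, and it attracts all front-like data (Fife
and McLeod 1977). Aronson and Weinberger (1978) showed that the same speed governs spreading in higher dimensions.

Two classes of systems have a comparable existence theory. The first is that of monotone systems, which includes two
competitors and any number of cooperating species (Gardner 1982; Volpert, Volpert and Volpert 1994; Fang and Zhao
2015). The second is that of gradient systems (Reineck 1988; Risler 2008). Predator-prey and activator-inhibitor
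systems belong to neither class. Their bistable fronts have been obtained for particular kinetics, by the Conley index
(Gardner 1984), by singular perturbation (Rinzel and Terman 1982; Deng 1991) or by variational methods (Chen and Choi
2018). These results leave a basic question unanswered. Suppose that the kinetics has two sinks, one saddle and no
other recurrent behavior. Must the system have a front?

Several obstructions are known in other situations. A scalar equation with a \emph{third} stable state may have no
front between its extreme states, because the invasion splits into two fronts that move apart (Fife and McLeod 1977).
Berestycki and Hamel (2000) found a bistable equation without traveling fronts, using a shear flow in a cylinder with
non-convex section. Zlato\v{s} (2017) found periodic bistable reactions on the line without any transition front, that
is, without any entire solution whose interface has bounded width. These examples need either an additional stable
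state or a heterogeneous medium. To our knowledge, no example was known for a homogeneous system whose kinetics is
bistable in the above sense.

We give such examples, and we identify the systems in which they can occur. The criterion depends only on the signs of
the interactions: fronts are guaranteed exactly when there is no negative feedback cycle. The existence half is a
short extension of the theorem of Volpert, Volpert and Volpert. The main work is the nonexistence half, which holds
for all diffusion rates and excludes transition fronts of every shape.

Section \ref{sec:main} contains the definitions and the theorems. The examples are described in section
\ref{sec:ex} and discussed in section \ref{sec:ccl}. All proofs are collected in section \ref{sec:proofs}.

\section{Model and main results}\label{sec:main}

\subsection{Mathematical model}

We consider $n$ species with densities $U=(U_1,\dots,U_n)$ satisfying
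\begin{equation}\label{sys}
\partial_tU=D\Delta U+F(U),\qquad x\in\R^N,
\end{equation}
where $D$ is a diagonal matrix with positive diagonal entries and $F$ is smooth. A \emph{box} is a product of compact
intervals of positive length. It is \emph{contracting} if $F$ points strictly inward on each of its faces. A solution
starting in a contracting box takes values in the interior of that box for $t>0$ (Chueh, Conley and Smoller 1977;
Rauch and Smoller 1978). Throughout, $F$ is given together with a contracting box $Q$, solutions take values in $Q$,
and initial data are uniformly continuous.

An \emph{interaction graph} is a family of signs $\Sigma_{ij}\in\{-1,0,1\}$, $i\ne j$. It has an edge from $j$ to $i$
when $\Sigma_{ij}\neq0$. We say that $F$ \emph{has graph} $\Sigma$ if $\partial F_i/\partial U_j$ has sign
$\Sigma_{ij}$ everywhere in $Q$, for all $i\neq j$. A \emph{negative cycle} is a directed cycle through at least two
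species along which the product of the signs is $-1$. A predator and its prey form a negative cycle, and so do three
mutual competitors.

\begin{de}\label{def:bi}
A \emph{sink} is a zero of $F$ at which all eigenvalues of $F'$ have negative real part. The field $F$ is
\emph{bistable} if
\begin{itemize}
\item it has exactly three zeros in $Q$, namely two sinks $O$, $P$ and a hyperbolic zero $S$;
\item the unstable manifold of $S$ is a curve, one branch of which tends to $O$ and the other to $P$;
\item every solution of $U'=F(U)$ in $Q$ converges to one of the three zeros.
\end{itemize}
\end{de}

A \emph{traveling front} is a solution $\Phi(x_1-ct)$ of \eqref{sys}, with $c\in\R$, $\Phi(-\infty)=P$ and
$\Phi(+\infty)=O$. No monotonicity is required. The following wider notion is due to Berestycki and Hamel (2012); see
also Hamel (2016).

\begin{de}\label{def:tf}
A solution $U$ defined for all $t\in\R$ is a \emph{transition front} between two zeros $O$ and $P$ of $F$ if, for each
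$t$, the space $\R^N$ is the disjoint union of two open sets $\Omega^O_t$, $\Omega^P_t$ and of their common boundary
$\Gamma_t$, in such a way that:
\begin{itemize}
\item both open sets contain points arbitrarily far from $\Gamma_t$;
\item for every $M$ there is $r$ such that, for all $t$ and $x\in\Gamma_t$, both open sets contain a point $y$ with
$|y-x|\le r$ and $\dist(y,\Gamma_t)\ge M$;
\item $U(t,x)$ tends to $O$ in $\Omega^O_t$ and to $P$ in $\Omega_t^P$ as $\dist(x,\Gamma_t)\to\infty$, uniformly in
$t$.
\end{itemize}
\end{de}

Traveling fronts are transition fronts, as are fronts whose shape oscillates in time. The usual definition also
requires $\Gamma_t$ to lie in a bounded number of graphs. Our nonexistence proof does not use this condition.

\subsection{Main results}

\subsubsection{The interaction graphs that guarantee a front}

\begin{theo}\label{th:graph}
Fix $n\geq2$, $N\ge1$, a diffusion matrix $D$ and an interaction graph $\Sigma$. The following statements are
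equivalent.
\begin{itemize}
\item[(i)] $\Sigma$ has no negative cycle.
\item[(ii)] For every bistable $F$ with graph $\Sigma$, system \eqref{sys} has a traveling front.
\item[(iii)] For every bistable $F$ with graph $\Sigma$, system \eqref{sys} has a transition front between its two
sinks.
\end{itemize}
If $\Sigma$ has a negative cycle, there is a field $F$ with graph $\Sigma$ such that every field close enough to $F$
in $C^1(Q)$ is bistable and has no transition front between its sinks.
\end{theo}

\begin{remark}\label{rem:turing}
Turing instability plays no part. In all our examples, the eigenvalues of $F'(O)-|\xi|^2D$ and $F'(P)-|\xi|^2D$ have
negative real part for every $\xi\in\R^N$.
\end{remark}

\begin{cor}\label{cor:eco}
For any $N$ and any positive diffusion rates, there are a bistable predator-prey system and a bistable system of three
competitors which have no transition front between their sinks. They can be taken of the form $F_i(U)=U_i\,p_i(U)$,
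with polynomials $p_i$, on a box in the open positive orthant.
\end{cor}

Fronts may fail to exist even when the coupling is linear.

\begin{theo}\label{th:fhn}
There is a smooth function $g:\R\to\R$ with the following property. For every $d>0$ and $N\ge1$, and all small enough
$\eps>0$, the system
\begin{equation}\label{fhn}
\partial_tu=\Delta u+g(u)-v,\qquad \partial_tv=d\Delta v+\eps(u-v)
\end{equation}
is bistable on a box which contains the values of all bounded entire solutions, and it has no transition front between
its sinks $(0,0)$ and $(1,1)$.
\end{theo}

\subsubsection{Analysis of systems with slow feedback}

Both nonexistence results follow from a criterion involving only scalar equations. We call $h\in C^1([z,m])$
\emph{bistable on} $[z,m]$ if it has exactly three zeros $z<\theta<m$, all simple, and $h'(z)<0$. We use three
classical facts about solutions of $\partial_tw=\Delta w+h(w)$ with values in $[z,m]$ (Fife and McLeod 1977; Aronson
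and Weinberger 1978).
\begin{itemize}
\item[(S1)] There is a unique speed $c=c(h)$ for which $\Phi''+c\Phi'+h(\Phi)=0$ has a decreasing solution with
$\Phi(-\infty)=m$ and $\Phi(+\infty)=z$. It has the sign of $\int_z^mh$, and it is continuous under $C^1$
perturbations of $h$.
\item[(S2)] If $N=1$, $\liminf_{-\infty}w(0,\cdot)>\theta$ and $\limsup_{+\infty}w(0,\cdot)<\theta$, then $w$
converges uniformly to a translate of $\Phi(x-c(h)t)$.
\item[(S3)] If $c(h)>0$ and $a\in(\theta,m)$, there is a radius $R$ with the following property. If $w(0,\cdot)\ge a$
on a ball of radius $R$, then $\min_{|x|\le ct}w(t,x)\to m$ for all $c\in[0,c(h))$.
\end{itemize}

Write $U=(u,v)\in\R\times\R^{n-1}$ and $Q=I\times J$, with $I=[\alpha,\beta]$. Fix $c_*>0$ and a smooth field $(f,G)$
satisfying the following hypotheses.
\begin{itemize}
\item[(H1)] The box $Q$ and a box $Q_0=I_0\times J_0\subset\inter Q$ are contracting for $(f,G)$, and
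$\partial_uf<0$ on $Q_0$. We set $\delta=\max I_0$.
\item[(H2)] For each $v\in J_0$, the smallest zero $z(v)$ of $f(\cdot,v)$ in $I$ belongs to $I_0$, and $f(\cdot,v)$ is
bistable on an interval $[z(v),m(v)]\subset I$, with speed larger than $c_*$.
\item[(H3)] There are a function $f_-$, bistable on $[\alpha,m_-]\subset I$ with middle zero $\theta_-$, and a
function $f_+$, bistable on $[z_+,\beta]\subset I$, such that for all $v\in J$
\[f_-<f(\cdot,v)\ \text{ on }[\alpha,m_-],\qquad f(\cdot,v)<f_+\ \text{ on }[z_+,\beta].\]
Moreover $\delta\le z_+<\theta_-$, and the speeds $c_\pm=c(f_\pm)$ satisfy $c_->0$ and $c_+<c_*$.
\end{itemize}
Thus a medium at rest supports a fast transition of small amplitude, while a large transition always advances, but
more slowly. For a fixed positive diagonal matrix $D'$, we consider
\begin{equation}\label{slow}
\partial_tu=\Delta u+\tilde f(u,v),\qquad\partial_tv=D'\Delta v+\eps\,\tilde G(u,v).
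\end{equation}
We call \eqref{slow} an \emph{$\eta$-perturbation} if $0<\eps\le\eta$ and the smooth field $(\tilde f,\tilde G)$
differs from $(f,G)$ by at most $\eta$ on $Q$.

\begin{theo}\label{th:split}
Assume (H1)--(H3). Fix $a\in(\theta_-,m_-)$, and let $R$ be given by (S3) for $f_-$ and $a$. There is $\eta>0$ such
that every $\eta$-perturbation has the following properties. Let $U$ be a solution such that
\begin{equation}\label{data}
U(0,\cdot)\in Q_0\text{ on a half-space }\{x_1\ge L\},\qquad u(0,\cdot)\ge a\text{ on a ball of radius }R.
\end{equation}
\begin{itemize}
\item[(a)] {\bf Invasion.} If $0\le c<c_-$, then $\liminf_{t\to\infty}\min_{|x|\le ct}u(t,x)\ge m_-$.
\item[(b)] {\bf High densities are slow.} If $c>c_+$, then $\limsup_{t\to\infty}\sup_{x_1\ge ct}u(t,x)\le z_+$.
\item[(c)] {\bf The leading edge is fast.} There is $C$ such that $\sup_{x_1\ge c_*t-C}u(t,x)>\delta$ for all large
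$t$.
\item[(d)] {\bf The active region is unbounded in size.} Suppose that $N=1$ and $u(0,\cdot)\ge a$ near $-\infty$. Then
there is no integer $p$ such that, for all large $t$, the set
\[\mathcal A(t)=\{x:\ U(t,x)\notin Q_0,\ u(t,x)<a\}\]
can be covered by $p$ closed intervals of length one.
\end{itemize}
Finally, the system has no transition front between a zero $O\in\inter Q_0$ and a zero $P$ whose first coordinate is
larger than $a$.
\end{theo}

\begin{remark}
Parts (a) and (b) come from enclosing $u$ between solutions of two scalar bistable equations, as Madec, Casas, Barles
and Suppo (2017) did for a predator-prey system. Part (c) cannot be obtained in this way, because the fast transition
in (H2) disappears once $v$ has changed.
\end{remark}

\section{Study of two families of examples}\label{sec:ex}

\subsection{A negative cycle of arbitrary length}\label{ex:cycle}

Let $2\le q\le n$ and $f_0(u)=u(1-u)(u-\frac13)$. Choose smooth functions $\varphi,\chi,\psi:\R\to[0,1]$ as follows.
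\begin{itemize}
\item $\varphi$ is nondecreasing, equal to $0$ on $(-\infty,\frac1{20}]$ and to $1$ on $[\frac18,\infty)$.
\item $\chi$ is nonincreasing, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$.
\item $\psi$ is positive exactly on $(\frac18,\frac14)$, and has a single critical point there.
\end{itemize}
For $\lambda>0$, set
\begin{equation}\label{model}
\begin{aligned}
&f(u,v)=\big(1-\lambda\,\chi(v_{q-1})\,\psi(u)\big)f_0(u),\\
&G_1=\varphi(u)-v_1,\qquad G_j=v_{j-1}-v_j\quad(2\le j<q),\qquad G_j=-v_j\quad(q\le j<n).
\end{aligned}
\end{equation}
Since $f_0<0$ on the support of $\psi$, the term in $\lambda$ is an extra growth at low density. It is switched off
through the cycle $u\to v_1\to\dots\to v_{q-1}\to u$, of which only the last edge is inhibitory.

\begin{properties}\label{prop:cycle}
For large $\lambda$, the field \eqref{model} satisfies (H1)--(H3), with $m_-<1$. For every $\eps>0$ the field
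$(f,\eps G)$ is bistable. Its sinks are $O=0\in\inter Q_0$ and a point $P$ with first coordinate $1$.
\end{properties}

\subsection{A system of FitzHugh--Nagumo form}\label{ex:fhn}

We need a smooth function $h$, bistable on $[0,1]$, such that
\begin{equation}\label{h}
h(s)<s\ \text{ on }(0,1],\qquad h'(0)<-2,\qquad c(h)>\tfrac74 .
\end{equation}
It is constructed in section \ref{proof:fhn}. Given a small $\rho>0$, let $g$ be any smooth function with the
following properties.
\begin{itemize}
\item[(G1)] $g(u)=\rho\,h(u/\rho)$ on $[0,\rho]$.
\item[(G2)] $-4\rho\le g<0$ on $(\rho,1-\rho]$, and $g\le-3\rho$ on $[2\rho,1-\rho]$.
\item[(G3)] On $[1-\rho,1]$, $g$ first increases and then decreases to $g(1)=1$, and $\int_{1-\rho}^1g=\frac98$. The
function $g(u)-u$ has exactly one zero in $(1-\rho,1)$, which is simple.
\item[(G4)] $g'<-2$ on $(-\infty,0]\cup[1,\infty)$, $g(-\rho)>2$ and $g(1+\rho)<-1$.
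\end{itemize}
The graph of $g$ has two humps. The lower one stays below the line $v=u$, so it creates no equilibrium. It does,
however, carry a fast front.

\begin{properties}\label{prop:fhn}
For small $\rho$, the field $f=g(u)-v$, $G=u-v$ satisfies (H1)--(H3) on
$Q=[-\rho,1+\rho]\times[-2\rho,1+2\rho]$, with $c_*=\frac74$, $m_-<1$ and $(0,0)\in\inter Q_0$. For small $\eps$, the
field $(f,\eps G)$ is bistable, with sinks $(0,0)$ and $(1,1)$.
\end{properties}

\section{Conclusion and discussion}\label{sec:ccl}

\subsection{Summary of the results}

Without negative cycles, bistable kinetics always produce a traveling front. One negative cycle, of any length, is
enough to lose this guarantee, whatever the other interactions and the diffusion rates. Many systems with negative
feedback do have fronts. Theorem \ref{th:graph} shows that a proof of their existence must use information beyond
bistability and the signs of the interactions.

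\subsection{What replaces the front?}

In our examples, high densities spread at a rate between $c_-$ and $c_+$, while the rest state is disturbed at a rate
at least $c_*>c_+$. In the widening region between the two, $u$ is asymptotically at most $z_+$, and the only
equilibrium with $u\le z_+$ is $O$. So, unlike in scalar equations with three stable states, this region cannot be
filled by an intermediate equilibrium. On the line, part (d) of theorem \ref{th:split} also excludes a front preceded
by finitely many pulses.

The natural interpretation is that the slow interface keeps exciting the medium ahead of it and emits fast pulses, one
after another. Coexisting fronts of different amplitudes have been observed numerically in an enzyme model with
several excitation thresholds (P\'erez-Iratxeta et al.\ 1998). We have not proved that our solutions approach a
regular train of pulses. Nor do our examples decide whether the classical cubic FitzHugh--Nagumo system has a front
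whenever it is bistable.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of theorem \ref{th:split}}

We take $\eta\le1$ so small that $Q$ and $Q_0$ are contracting for every $\eta$-perturbation, and that the
inequalities between $f$ and $f_\pm$ in (H3) hold with $\tilde f$ in place of $f$. Set
$\sigma=\frac12\min(c_-,c_*)$, and let $e_1$ be the first coordinate vector.

\subsubsection{An ignition lemma}

The first lemma concerns the equation in which $v$ is frozen. It says that a disturbance which has been advancing at a
positive rate during its whole past must trigger the fast front. The proof adapts the reflection argument of Jones
(1983) to entire solutions.

\begin{lemma}\label{lem:ign}
Let $v\in J_0$ and $h=f(\cdot,v)$. Let $w:\R\times\R^N\to I$ solve $\partial_sw=\Delta w+h(w)$, with
\[w(0,0)\in\partial I_0,\qquad w(s,x)\le\delta\quad\text{whenever } s\le0\text{ and }x_1\ge\sigma s.\]
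Then there are $\tau\ge1$ and $r>0$ such that $w(\tau,c_*\tau e_1)>\delta$, and $w(s,-re_1)>\delta$ for all
$s\in[0,\tau]$.
\end{lemma}

\begin{proof}
Let $z<\theta<m$ be the zeros given by (H2). By (H1), $z\in\inter I_0$, $\delta<\theta$, and $h'\le-\mu$ on $I_0$ for
some $\mu>0$. Also $h>0$ on $[\alpha,z)$. Comparing $w$ with the uniform solution equal to $\alpha$ at a time $s'$,
and letting $s'\to-\infty$, we get $w\ge z$. Hence $w(0,0)=\delta$.

\medskip\noindent{\bf Step 1. Monotonicity in a cone of directions.}
Set
\[K=\max_I|h'|,\qquad M=2(K+\mu)+2,\qquad\kappa=\frac{\sigma}{2M\sqrt N}.\]
Let $e$ be a unit vector with $|e-e_1|\le\kappa$, let $y\in\R$, and let $H=\{x\cdot e>y\}$. Denote by $x^*$ the
reflection of $x$ in $\partial H$, and set $\zeta(s,x)=w(s,x)-w(s,x^*)$ for $x\in\overline H$. Then $\zeta=0$ on
$\partial H$, and
\[\partial_s\zeta-\Delta\zeta=V\zeta,\qquad|V|\le K,\]
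where $V$ is a difference quotient of $h$. At a point where $\zeta>0$ and $w(s,x)\le\delta$, both values of $w$ lie in
$[z,\delta]$, so $V\le-\mu$.

Let $s_0=-2|y|/\sigma$. If $s\le s_0$, $x\in H$ and $w(s,x)>\delta$, then $x_1<\sigma s$, and so
$y<x\cdot e<\sigma s+\kappa|x|$. This gives
\begin{equation}\label{far}
|x|\ge\frac{\sigma|s|}{2\kappa}=M\sqrt N\,|s|.
\end{equation}
Define
\[E=2e^{Ms}\sum_{j=1}^N\cosh x_j,\qquad\Theta=e^{-\mu s}(1+E).\]
We have
\[\partial_s\Theta-\Delta\Theta=-\mu\Theta+(M-1)e^{-\mu s}E>-\mu\Theta.\]
Where \eqref{far} holds, $E\ge e^{Ms+|x|/\sqrt N}\ge1$. There $e^{-\mu s}E\ge\Theta/2$, and hence
$\partial_s\Theta-\Delta\Theta>K\Theta$. It follows that $\partial_s\Theta-\Delta\Theta>V\Theta$ at every point of
$(-\infty,s_0]\times H$ where $\zeta>0$.

On $(-\infty,s_0]\times\overline H$, the ratio $\zeta/\Theta$ tends to $0$ as $|s|+|x|\to\infty$. Suppose that it has
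a positive maximum $\gamma$. At a maximum point, which is not on $\partial H$,
\[0\le(\partial_s-\Delta)(\zeta-\gamma\Theta)<V(\zeta-\gamma\Theta)=0,\]
which is absurd. Thus $\zeta\le0$ for $s\le s_0$, and then for all $s$ by the maximum principle. Since $y$ is
arbitrary, $w(s,\cdot)$ is nonincreasing in every direction $e$ with $|e-e_1|\le\kappa$.

\medskip\noindent{\bf Step 2. The limit behind the disturbance.}
Given $\bar x$, step 1 yields $w(s,x-re_1)\ge w(s,\bar x)$ for all large $r$, uniformly for bounded $x$. Therefore
\[w(s,x-re_1)\longrightarrow\ell(s):=\sup w(s,\cdot)\qquad\text{as }r\to\infty.\]
By parabolic estimates the convergence is locally uniform in $(s,x)$, and $\ell'=h(\ell)$.

We claim that $\ell(0)>\theta$. Otherwise $\ell\le\theta$ at all times, so $h(w)\le0$ and $w$ is a subsolution of the
heat equation. For $s'<\min(s,0)$, with $\mathcal G$ the heat kernel, we obtain
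\[w(s,x)\le\delta+(\theta-\delta)\int_{\{x'_1<\sigma s'\}}\mathcal G(s-s',x-x')\,dx'.\]
The integral tends to $0$ as $s'\to-\infty$, because $\sigma>0$. Thus $\ell\le\delta$ on $\R$ and $\ell(0)=\delta$. So
$\ell'(0)=0$, which contradicts $h(\delta)<0$.

\medskip\noindent{\bf Step 3. Conclusion.}
Since $\ell(0)>\theta$, the function $\min(w(0,\cdot),m)$ exceeds a fixed constant larger than $\theta$ on arbitrarily
large balls. As $c(h)>c_*$, (S3) and comparison give $\liminf_{s\to\infty}w(s,c_*se_1)\ge m>\delta$. This provides
$\tau$. Finally $\ell>\theta>\delta$ on $[0,\tau]$, so step 2 provides $r$.
\end{proof}

\subsubsection{A gap in the invasion speeds}

Let $U$ be a solution of an $\eta$-perturbation with $U(0,\cdot)\in Q_0$ on a half-space $\{x_1\ge L\}$. For $t\ge1$,
define its leading edge by
\[Y(t)=\sup\Big\{x_1:\ \inf_{x'\in\R^{N-1}}\dist\big(U(t,x_1,x'),\R^n\setminus Q_0\big)=0\Big\},\]
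with $\sup\emptyset=-\infty$.

This function is locally bounded above. Indeed, if it were not, translates of $U$ by points with $x_1\to\infty$ would
converge to a solution which starts in $Q_0$ and takes a value outside $\inter Q_0$ at a positive time. This is
impossible, as $Q_0$ is contracting. Moreover, the infimum above is continuous in $(t,x_1)$, by parabolic estimates.
Hence $Y$ is upper semicontinuous, and the supremum is attained when it is finite.

Set $Z(t)=Y(t)-\sigma t$. We call $t\ge1$ a \emph{record time} if $Z(t)=\max_{[1,t]}Z>-\infty$. At a record time the
edge is entering a region where the slow variables have not yet had time to change. The next lemma makes this precise.

\begin{lemma}\label{lem:step}
There are $\eta>0$ and $T\ge1$ with the following property. For every $\eta$-perturbation, every solution as above and
every record time $t\ge\eps^{-2}$, there is $\tau\in[1,T]$ such that
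\begin{equation}\label{step}
Y(t+\tau)\ge Y(t)+c_*\tau,\qquad\sup_{x_1\ge Y(t)-T}u(t+s,x)>\delta\quad\text{for all }s\in[0,\tau].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the statement fails for $\eta=1/k$ and $T=k$, for all large $k$. Let $\eps_k$, $U^k$, $Y_k$ and $t_k$ be
the corresponding parameters, solutions, edges and record times.

\medskip\noindent{\bf Step 1. Passage to the limit.}
Choose a point $x^k$ with first coordinate $Y_k(t_k)$ such that $U^k(t_k,x^k)$ is within $1/k$ of $\R^n\setminus Q_0$.
Set $W^k(s,x)=U^k(t_k+s,x^k+x)$. Since $t_k$ is a record time,
\[W^k\in Q_0\quad\text{on}\quad\mathcal C_k=\{(s,x):\ 1-t_k\le s\le0,\ x_1\ge\sigma s\}.\]
The reaction terms are uniformly bounded and $t_k\to\infty$. By interior $L^p$ estimates, a subsequence of $W^k$
converges locally uniformly on $\R\times\R^N$ to a solution $(w,\bar v)$ of
\[\partial_sw=\Delta w+f(w,\bar v),\qquad\partial_s\bar v=D'\Delta\bar v .\]
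A bounded entire solution of the heat equation is constant, so $\bar v$ is a constant. Furthermore
$(w,\bar v)\in Q_0$ when $s\le0$ and $x_1\ge\sigma s$, and $(w(0,0),\bar v)\in\partial Q_0$.

\medskip\noindent{\bf Step 2. The constant $\bar v$ is interior to $J_0$.}
Fix a face $\{v_j=\text{const}\}$ of $J_0$, and let $d$ be the diffusion rate of $v_j$. On $\mathcal C_k$, let
$y_k(s,x)\ge0$ be the distance from the $v$-component of $W^k$ to this face. The inward component of $G$ is positive
on the corresponding face of $Q_0$, and $G$ is Lipschitz. So there are $b,B>0$, independent of $k$, such that for large
$k$
\[\partial_sy_k-d\Delta y_k+\eps_kBy_k\ge\eps_kb\qquad\text{on }\mathcal C_k.\]
The function
\[\underline y_k=\frac bB\Big(1-e^{-\sigma(x_1-\sigma s)/d}-e^{-\eps_kB(s+t_k-1)}\Big)\]
is bounded on $\mathcal C_k$ and nonpositive on its parabolic boundary. It satisfies
\[\partial_s\underline y_k-d\Delta\underline y_k+\eps_kB\underline y_k
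=\eps_kb\big(1-e^{-\sigma(x_1-\sigma s)/d}\big)\le\eps_kb.\]
Hence $y_k\ge\underline y_k$ on $\mathcal C_k$. Since $\eps_kt_k\ge1/\eps_k\to\infty$, evaluating at $(0,e_1)$ shows
that the distance from $\bar v$ to the face is at least $\frac bB(1-e^{-\sigma/d})>0$.

\medskip\noindent{\bf Step 3. Conclusion.}
By steps 1 and 2, $w(0,0)\in\partial I_0$, and lemma \ref{lem:ign} applies. Its conclusions are strict inequalities on
a compact set, so they hold for the first component of $W^k$ when $k$ is large. If in addition $k\ge\max(\tau,r)$,
this gives \eqref{step} with $T=k$, a contradiction.
\end{proof}

From now on, $\eta$ and $T$ are those of lemma \ref{lem:step}.

\begin{lemma}\label{lem:gap}
If $Y(t)-\sigma t$ is unbounded above, then conclusion (c) of theorem \ref{th:split} holds.
\end{lemma}

\begin{proof}
The function $Z$ is upper semicontinuous, locally bounded above and unbounded above. So there is a record time
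$t_0\ge\eps^{-2}$. Given a record time $t_k\geq t_0$, take $\tau_k$ from lemma \ref{lem:step}, and let $t_{k+1}$ be a
maximum point of $Z$ on $[1,t_k+\tau_k]$. It is a record time, and
\[Z(t_{k+1})\ge Z(t_k+\tau_k)\ge Z(t_k)+(c_*-\sigma)\tau_k .\]
In particular $t_k<t_{k+1}\le t_k+\tau_k$. Since $\tau_k\ge1$, we have $Z(t_k)\to\infty$, and hence $t_k\to\infty$.
Since $\tau_k\ge t_{k+1}-t_k$, summation gives $Y(t_k)\ge Y(t_0)+c_*(t_k-t_0)$.

Let $t\in[t_k,t_{k+1}]$. By \eqref{step}, $u(t,x)>\delta$ at a point with
\[x_1\ge Y(t_k)-T\ge Y(t_0)+c_*(t-T-t_0)-T.\qedhere\]
\end{proof}

\subsubsection{End of the proof}

\paragraph{Step 1. Parts (a), (b) and (c).}
We regard $u$ as a solution of the scalar equation $\partial_tu=\Delta u+\tilde f(u,v(t,x))$. The solution of
$\partial_tw=\Delta w+f_-(w)$ with datum $\min(u(0,\cdot),m_-)$ is a subsolution of this equation. So (a) follows from
(S3).

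Next, take a continuous function of $x_1$ with values in $[z_+,\beta]$, equal to $\beta$ for $x_1\le L$ and to $z_+$
for $x_1\ge L+1$. It lies above $u(0,\cdot)$, because $\delta\le z_+$. The solution of $\partial_tw=\Delta w+f_+(w)$
with this datum is a supersolution. So (b) follows from (S2).

Finally, $m_->\delta$, so (a) gives $\liminf Y(t)/t\ge c_->\sigma$. Lemma \ref{lem:gap} then gives (c).

\paragraph{Step 2. Part (d).}
Suppose that (d) is false. Let $p$ be the least integer for which some solution, with data as in (d), has
$\mathcal A(t)$ covered by $p$ unit intervals for all large $t$. Let $U$ be such a solution. Since $z_+<a$, parts (b)
and (c) show that
\begin{equation}\label{ahead}
\mathcal A(t)\cap[c_*t-C,\infty)\neq\emptyset\qquad\text{for all large }t.
\end{equation}
In particular $p\ge1$.

Take $t_k\to\infty$. At time $t_k$, the complement of the $p$ intervals has at most $p+1$ components. Each lies in one
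of the disjoint closed sets $\{u\ge a\}$ and $\{U\in Q_0\}$. The rightmost component is of the second kind, since
$Y(t_k)<\infty$. The leftmost is of the first kind: as $f_-(a)>0$, the subsolution of step 1 gives
$\liminf_{x\to-\infty}u(t_k,x)\ge a$.

Pass to a subsequence along which the number and the kinds of the components are constant, and the length of each
component either is bounded or tends to infinity. The two unbounded components count as long. Among the long
components there are two consecutive ones, of the first kind on the left and of the second kind on the right. Thus
there are $x_k\in\R$, a constant $L'$ and $r_k\to\infty$ such that
\[u(t_k,\cdot)\ge a\ \text{ on }[x_k-r_k,x_k],\qquad U(t_k,\cdot)\in Q_0\ \text{ on }[x_k+L',x_k+r_k].\]
Along a further subsequence, $U(t_k+s,x_k+x)$ converges locally uniformly to a solution $\hat U(s,x)$ whose datum at
$s=0$ is as in (d). Let $\hat{\mathcal A}(s)$ be its active set.

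Fix $c\in(c_+,c_*)$ and $s\ge0$. By (b), $x_k\le ct_k$ for large $k$. Translate by $-x_k$ the $p$ intervals that cover
$\mathcal A(t_k+s)$. By \eqref{ahead}, one of them escapes to $+\infty$. Along a subsequence, each of the others
converges or escapes to infinity. Every point of $\hat{\mathcal A}(s)$ belongs to $\mathcal A(t_k+s)-x_k$ for large
$k$, because the conditions defining these sets are open. So $\hat{\mathcal A}(s)$ is covered by $p-1$ unit intervals,
for every $s\ge0$. This contradicts the choice of $p$.

\paragraph{Step 3. There is no transition front.}
Suppose that $U$ is a transition front between $O$ and $P$. Choose $M>0$ such that, at distance at least $M$ from
$\Gamma_t$, we have $U\in\inter Q_0$ in $\Omega_t^O$ and $u\ge a$ in $\Omega_t^P$. There is $L_1$ such that, for all
$(t,x)$,
\begin{equation}\label{near}
U(t,x)\notin\inter Q_0\ \Longrightarrow\ u(t,\cdot)\ge a\text{ on a ball of radius $R$ centered within $L_1$ of }x.
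\end{equation}
Indeed, if $\dist(x,\Gamma_t)\ge M+R$, then $x\in\Omega^P_t$, and the ball centered at $x$ works. Otherwise we apply
the second condition of definition \ref{def:tf}, with $M+R$, at a point of $\Gamma_t$ nearest to $x$.

The closed set $\mathcal K=\{x:U(0,x)\notin\inter Q_0\}$ is nonempty, and there are points $y^k$ with
$\dist(y^k,\mathcal K)\to\infty$. Let $x^k\in\mathcal K$ be nearest to $y^k$. Apply to $U$ an isometry that takes
$x^k$ to the origin and $y^k$ to the positive $x_1$-axis. A subsequence of the resulting solutions converges locally
uniformly to a solution $\hat U$, and $\hat U(0,\cdot)\in Q_0$ on $\{x_1\ge0\}$. By \eqref{near} at $(0,x^k)$, we also
have $\hat u(0,\cdot)\ge a$ on a ball of radius $R$. So $\hat U$ satisfies \eqref{data}.

Passing to the limit in \eqref{near} shows that, at any time, each point where $\hat u>\delta$ is within $L_1$ of a
point where $\hat u\ge a$. By (c), for all large $t$ there is then a point with $x_1\ge c_*t-C-L_1$ and
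$\hat u(t,x)\ge a>z_+$. This contradicts (b), since $c_+<c_*$. \qed

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:speed}
Let $h$ be bistable on $[z,m]$, with middle zero $\theta$ and $\int_z^mh>0$. Set $A=\int_\theta^mh$. Then
\[\frac{\int_z^mh}{(m-z)\sqrt{2A}}\le c(h)\le\frac{\sqrt{2A}}{\theta-z}.\]
\end{lemma}

\begin{proof}
Let $c=c(h)>0$ and let $\Phi$ be the profile. We have
\[(\tfrac12\Phi'^2)'=-c\Phi'^2-h(\Phi)\Phi'\le\max(h(\Phi),0)\,|\Phi'|.\]
Integrating the inequality from $-\infty$ gives $|\Phi'|\le\sqrt{2A}$. Integrating the identity over $\R$ gives
$\int_z^mh=c\int\Phi'^2\le c\sqrt{2A}\,(m-z)$. Finally, let $\Phi(\xi)=\theta$. Integrating the profile equation over
$(\xi,\infty)$, where $h(\Phi)<0$, gives $|\Phi'(\xi)|\ge c(\theta-z)$.
\end{proof}

The next lemma is an instance of the stability of Morse--Smale flows. We include the short argument.

\begin{lemma}\label{lem:open}
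Bistable fields form an open set for the $C^1(Q)$ topology.
\end{lemma}

\begin{proof}
Let $F$ be bistable and $F_k\to F$. For large $k$, the box $Q$ is contracting for $F_k$, and $F_k$ has exactly three
zeros, of the same types. Any compact subset of the basin of $O$, or of $P$, is eventually in the basin of the
corresponding sink of $F_k$. By continuity of local unstable manifolds, the second condition of definition
\ref{def:bi} persists.

Suppose that, along a subsequence, $F_k$ has an $\omega$-limit set $K_k$ which is not an equilibrium. A Hausdorff limit
$K$ of these sets is compact, is invariant under $F$, and meets neither basin. Assume that $K$ contains a point other
than $S$. The $\alpha$-limit set of this point is closed, invariant and contained in $K$, so it contains $S$. If it
equals $\{S\}$, the point lies on an unstable branch of $S$. If not, this $\alpha$-limit set meets an unstable branch
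of $S$, by the Hartman--Grobman theorem. Both cases are impossible, since the branches lie in the basins.

So $K=\{S\}$. But for large $k$, the only nonempty compact invariant set of $F_k$ in a fixed small neighborhood of $S$
is its hyperbolic zero. This contradicts the choice of $K_k$.
\end{proof}

\subsection{Proof of theorem \ref{th:graph}: graphs with a negative cycle}

\paragraph{Proof of properties \ref{prop:cycle}.}
Let $f_-=f_0-\nu$, with $\nu>0$ small. Its zeros satisfy $\alpha<0<\frac13<\theta_-<m_-<1$, and $c_->0$ because
$\int_0^1f_0>0$. Set
\[I=[\alpha,2],\quad J=\prod_{j=1}^{n-1}[-j,1+j],\quad I_0=\Big[\frac\alpha2,\frac1{20}\Big],\quad
J_0=\prod_{j=1}^{n-1}\Big[-\frac j{4n},\frac j{4n}\Big].\]
On $Q_0$ we have $\varphi=\psi=0$ and $f_0'<0$. Both boxes are contracting, by inspection of \eqref{model}. This is
(H1).

Let $z_+=\frac3{10}$. Since $f_0$ is negative at $z_+$ and at $2$, there is a bistable function $f_+>f_0$ on
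$[z_+,2]$. It does not depend on $\lambda$. We have $f\ge f_0$ everywhere, and $f=f_0$ for $u\ge z_+$. So (H3) holds
with any fixed $c_*>\max(c_+,0)$.

For $v\in J_0$ we have $f(\cdot,v)=(1-\lambda\psi)f_0$. When $\lambda$ is large, this function is bistable on $[0,m]$
for some $m<\frac14$. As $\lambda\to\infty$, the integral of its positive part on $[0,m]$ tends to infinity, while that
of its negative part stays bounded. By lemma \ref{lem:speed}, its speed tends to infinity. So (H2) holds for large
$\lambda$.

Now consider an orbit of $(f,\eps G)$. If $u\le\frac18$ at some time, then $u'=f_0(u)$ from that time on, so $u\to0$
and then $v\to0$. Otherwise $\varphi(u)=1$ at all times, and $v$ tends to the vector $v^*$ whose first $q-1$ entries
are $1$ and whose other entries are $0$. Then $\chi(v_{q-1})=0$ eventually, so $u'=f_0(u)$, and $u$ tends to $\frac13$
or to $1$.

The zeros are therefore $O=0$, $S=(\frac13,v^*)$ and $P=(1,v^*)$. At each of them the Jacobian is triangular, with
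diagonal $(f_0'(u),-\eps,\dots,-\eps)$. The unstable branches of $S$ follow the line $v=v^*$ as long as
$u\ge\frac18$. One tends to $P$. The other reaches $u=\frac18$, and so tends to $O$. \qed

\paragraph{Construction for a given graph.}
Let $\Sigma$ have a negative cycle of length $q$. Name the species $u,v_1,\dots,v_{n-1}$ so that this cycle is
$u\to v_1\to\dots\to v_{q-1}\to u$. Replacing successively $v_j$ by $-v_j$ when necessary, we may assume that only its
last edge is negative. Rescaling $x$, we may assume that the diffusion rate of $u$ is $1$.

Take $(f,G)$ from properties \ref{prop:cycle} and $\eta$ from theorem \ref{th:split}. Fix $\eps=\eta$ and set
$F^0=(f,\eps G)$. Every field in a small open $C^1$ neighborhood $\mathcal U$ of $F^0$ defines an $\eta$-perturbation,
and is bistable by lemma \ref{lem:open}. One of its sinks lies in $\inter Q_0$, and the other has first coordinate
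larger than $m_->a$. By theorem \ref{th:split}, there is no transition front between them.

Each off-diagonal entry of the Jacobian of $F^0$ is, at every point, either zero or of the sign prescribed by
$\Sigma$. Therefore, for small $\gamma>0$, the field
\[F_i(U)=F^0_i(U)+\gamma\sum_{j\ne i}\Sigma_{ij}U_j\]
belongs to $\mathcal U$ and has graph $\Sigma$. This proves (iii)$\Rightarrow$(i) and the last assertion of the
theorem.

At its sinks, the Jacobian of $F^0$ is triangular with negative diagonal. After conjugation by a diagonal matrix, it is
strictly diagonally dominant. This property survives small perturbations and the subtraction of $|\xi|^2D$, which
proves remark \ref{rem:turing} for these examples. \qed

\paragraph{Proof of corollary \ref{cor:eco}.}
Both graphs have a negative cycle. Take $F$ as above, and translate $Q$ into the open positive orthant. Approximate
$F_i/U_i$ in $C^1(Q)$ by a polynomial $p_i$. If the approximation is close enough, the field $(U_ip_i)$ has the same
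strict signs as $F$ and still belongs to the translate of $\mathcal U$. \qed

\subsection{Proof of theorem \ref{th:graph}: graphs without a negative cycle}

Since (ii) implies (iii), it remains to prove (i)$\Rightarrow$(ii). We use the following result of Volpert, Volpert and
Volpert (1994, chapter 3, theorem 1.1).

\begin{quote}
Let $H$ be a smooth field whose Jacobian is irreducible and has nonnegative off-diagonal entries. Let $z^-<z^+$
(componentwise) be two sinks. Assume that $H$ has finitely many other zeros in $[z^-,z^+]$, and that at each of them
$H'$ has an eigenvalue with positive real part. Then, for any positive diagonal diffusion matrix, there is a monotone
traveling front between $z^+$ and $z^-$.
\end{quote}

For a single equation this is (S1). The reduction to a cascade in step 1 is standard; see Angeli, Hirsch and Sontag
(2009).

\paragraph{Step 1. Reduction to a cascade.}
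Group the species into the strongly connected components of $\Sigma$. Order these blocks so that the equations of block
$l$ involve only the blocks $1,\dots,l$. We write $U^l$ for the variables of block $l$, $U^{<l}$ for those of the
earlier blocks, and $F^l(U^{<l},U^l)$ for the reaction terms of block $l$.

Every closed directed walk is a union of cycles, so it has positive sign. Within a block, all directed walks from a
chosen species to a given species $i$ therefore have the same sign. We multiply $U_i$ by this sign. All edges within a
block are then positive, so each field $F^l(y,\cdot)$ is cooperative and irreducible on a contracting box.

\paragraph{Step 2. The extreme zeros of a block are sinks.}
The orbits of $F^l(y,\cdot)$ starting from the lowest and highest corners of its box are monotone. They converge to its
least zero $z_l^-(y)$ and its greatest zero $z_l^+(y)$. In particular, any zero of the first few blocks extends to a
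zero of $F$. It is therefore hyperbolic, since $F'$ is block triangular.

Let $y$ be a zero of the first $l-1$ blocks. By the Perron--Frobenius theorem, the eigenvalue of largest real part of
the Jacobian of $F^l(y,\cdot)$ at $z_l^+(y)$ is real and has a positive eigenvector $e$. It is not zero. If it were
positive, then $F^l(y,z_l^+(y)+re)>0$ for small $r>0$, and the orbit of this point would increase to a larger zero.
Hence $z_l^+(y)$ is a sink of $F^l(y,\cdot)$, and so is $z_l^-(y)$ by the same argument. It follows that any sink of
the first few blocks extends to a sink of $F$, that is, to $O$ or $P$.

\paragraph{Step 3. The block which sets the speed.}
Let $l$ be the first index with $O^l\ne P^l$, and let $y=O^{<l}=P^{<l}$. By step 2, the only sinks of $F^l(y,\cdot)$
are $O^l$ and $P^l$, so these are its two extreme zeros. They are strictly ordered, by irreducibility. The other zeros
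are finite in number, hyperbolic, and not sinks. The quoted theorem gives a speed $c$ and a profile $\Phi^l$. After a
reflection in $x$ if necessary, $\Phi^l(-\infty)=P^l$ and $\Phi^l(+\infty)=O^l$. We set $\Phi^{<l}\equiv y$.

\paragraph{Step 4. The later blocks.}
Let $j>l$, and suppose that $\Phi^{<j}$ has been constructed, with limits $P^{<j}$ and $O^{<j}$. The cooperative system
\[D^j(\Phi^j)''+c\,(\Phi^j)'+F^j(\Phi^{<j}(\xi),\Phi^j)=0,\qquad\xi\in\R,\]
has the lowest and highest corners of its box as a subsolution and a supersolution. Monotone iteration gives a solution
$\Phi^j$ between them.

Since $O^{<j}\ne P^{<j}$, step 2 shows that $z_j^-(O^{<j})=z_j^+(O^{<j})=O^j$. Let $\Psi$ be a locally uniform limit
of $\Phi^j(\cdot+\xi_k)$, with $\xi_k\to+\infty$. Then $\Psi(x-ct)$ is an entire solution of the cooperative parabolic
system with reaction $F^j(O^{<j},\cdot)$. It lies between the uniform solutions started from the two corners at any
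earlier time. Both of these converge to $O^j$, so $\Psi\equiv O^j$. Hence $\Phi^j(+\infty)=O^j$. In the same way
$\Phi^j(-\infty)=P^j$. Induction on $j$ completes the traveling front. \qed

\subsection{Proof of theorem \ref{th:fhn}}\label{proof:fhn}

Steps 1 to 3 prove properties \ref{prop:fhn}.

\paragraph{Step 1. The function $h$.}
Let
\[h_0(s)=\tfrac65\,s\,(1-s^{1/15})(8s^{1/15}-3).\]
This function is $C^1$ and bistable on $[0,1]$, with $h_0'(0)=-\frac{18}5$. The maximum of $\frac65(1-y)(8y-3)$ is
$\frac{15}{16}$, so $h_0(s)\le\frac{15}{16}s$. With $\pi(s)=3s(1-s^{1/15})$, we have $h_0=\pi\,(\frac95-\pi')$. Hence a
solution of $\Phi'=-\pi(\Phi)$ with values in $(0,1)$ is a front profile of speed $\frac95$, and
$c(h_0)=\frac95>\frac74$. Any smooth $h$ which vanishes at $0$ and $1$ and is close enough to $h_0$ in $C^1$ is
bistable and satisfies \eqref{h}.

\paragraph{Step 2. The hypotheses.}
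The box $Q$ is contracting, by (G4). Since $g'(0)<-2$, the box $Q_0=[-\delta,\delta]\times[-2\delta,2\delta]$ satisfies
(H1) for small $\delta$. By (G1), $g$ is bistable on $[0,\rho]$ with speed $c(h)>\frac74$. By (G4) and the continuity
in (S1), (H2) holds if $\delta<\rho$ is small enough.

The function $g+2\rho$ is negative on $[2\rho,1-\rho]$ and at $1+\rho$. Its positive part has integral
$\frac98+O(\rho)$ over $[1-\rho,1+\rho]$. We can therefore choose $f_+>g+2\rho$, bistable on $[2\rho,1+\rho]$, with
middle zero $1-\rho$ and $\int_{1-\rho}^{1+\rho}f_+=\frac98+O(\rho)$. By lemma \ref{lem:speed}, for small $\rho$,
\[c_+\le\frac{\sqrt{9/4+O(\rho)}}{1-3\rho}<\frac74 .\]

The function $g-1-2\rho$ is positive at $-\rho$ and is at least $-2$ on $[-\rho,1]$. Within $[0,1]$, it is positive
exactly on a subinterval of $(1-\rho,1)$, and its integral over $[0,1]$ is $\frac18+O(\rho)$. Choose $\theta_-<m_-$ in
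this subinterval, close to its ends. We can then choose $f_-<g-1-2\rho$, bistable on $[-\rho,m_-]$, with middle zero
$\theta_-$ and integral $\frac18+O(\rho)$. Thus $c_->0$ for small $\rho$. Since $\delta<2\rho=z_+<\theta_-$, (H3)
holds.

\paragraph{Step 3. The kinetics.}
By \eqref{h} and (G1)--(G4), the equation $g(u)=u$ has exactly three solutions. They give the sinks $O=(0,0)$ and
$P=(1,1)$, where $g'<-2$, and a saddle $S$, where $g'>1$. At the sinks, the matrix
\[\begin{pmatrix}g'-|\xi|^2&-1\\ \eps&-\eps-d|\xi|^2\end{pmatrix}\]
has negative trace and positive determinant. This proves remark \ref{rem:turing} for \eqref{fhn}.

For small $\delta$, the boxes $Q_0$ and $P+Q_0$ are contracting for all $\eps>0$, and $g'<0$ on both. Let $(u_*,v_*)$
be the center of one of them. Along orbits in that box, the derivative of $\eps(u-u_*)^2+(v-v_*)^2$ is
\[2\eps(u-u_*)\big(g(u)-g(u_*)\big)-2\eps(v-v_*)^2,\]
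which is negative away from the center. So each box lies in the basin of its center. When $\eps=0$, the orbits of
$(-\rho,0)$ and $(1+\rho,1)$ enter the interiors of these boxes. The same is true for small $\eps>0$. Thus each sink
attracts a point of $\partial Q$.

A periodic orbit or a homoclinic loop in $Q$ would lie in $\inter Q$ and, by index theory, would surround a sink. It
would then separate this sink from $\partial Q$, which is impossible. By the Poincar\'e--Bendixson theorem, every orbit
in $Q$ converges to an equilibrium, and every complete orbit in $Q$ also does so in backward time. The maximal
invariant subset of $Q$ therefore consists of $O$, $P$ and the unstable manifold of $S$. This set is connected, being
the decreasing intersection of the images of $Q$ under the flow. Hence the two branches tend to different sinks, and
the field is bistable.

\paragraph{Step 4. Conclusion.}
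By (G4), the boxes $Q+[-r,r]^2$ are contracting for all $r\ge0$. Given a bounded entire solution, take the least
$r\ge0$ for which this box contains its values. If $r>0$, a limit of translates of the solution stays in the box and
touches its boundary, which is impossible. So all bounded entire solutions take values in $Q$. For small $\eps$,
theorem \ref{th:split} shows that none of them is a transition front between $O$ and $P$. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Angeli D., Hirsch M.W., Sontag E.D. (2009). Attractors in coherent systems of differential equations.
\emph{J. Differential Equations} 246.
\item Aronson D.G., Weinberger H.F. (1978). Multidimensional nonlinear diffusion arising in population genetics.
\emph{Adv. Math.} 30.
\item Berestycki H., Hamel F. (2000). Non-existence of travelling front solutions of some bistable reaction-diffusion
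equations. \emph{Adv. Differential Equations} 5.
\item Berestycki H., Hamel F. (2012). Generalized transition waves and their properties. \emph{Comm. Pure Appl. Math.}
65.
\item Chen C.-N., Choi Y.S. (2018). Front propagation in both directions and coexistence of traveling fronts and
pulses. arXiv:1807.01832.
\item Chueh K.N., Conley C.C., Smoller J.A. (1977). Positively invariant regions for systems of nonlinear diffusion
equations. \emph{Indiana Univ. Math. J.} 26.
\item Deng B. (1991). The existence of infinitely many traveling front and back waves in the FitzHugh--Nagumo
equations. \emph{SIAM J. Math. Anal.} 22.
\item Fang J., Zhao X.-Q. (2015). Bistable traveling waves for monotone semiflows with applications.
\emph{J. Eur. Math. Soc.} 17.
\item Fife P.C., McLeod J.B. (1977). The approach of solutions of nonlinear diffusion equations to travelling front
solutions. \emph{Arch. Rational Mech. Anal.} 65.
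\item Gardner R.A. (1982). Existence and stability of travelling wave solutions of competition models: a degree
theoretic approach. \emph{J. Differential Equations} 44.
\item Gardner R.A. (1984). Existence of travelling wave solutions of predator-prey systems via the connection index.
\emph{SIAM J. Appl. Math.} 44.
\item Hamel F. (2016). Bistable transition fronts in $\R^N$. \emph{Adv. Math.} 289.
\item Jones C.K.R.T. (1983). Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions.
\emph{Rocky Mountain J. Math.} 13.
\item Madec S., Casas J., Barles G., Suppo C. (2017). Bistability induced by generalist natural enemies can reverse
pest invasions. \emph{J. Math. Biol.} 75.
\item P\'erez-Iratxeta C., Halloy J., Mor\'an F., Martiel J.L., Goldbeter A. (1998). Coexistence of multiple
propagating wave-fronts in a regulated enzyme reaction model: link with birhythmicity and multi-threshold
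excitability. \emph{Biophys. Chem.} 74.
\item Rauch J., Smoller J. (1978). Qualitative theory of the FitzHugh--Nagumo equations. \emph{Adv. Math.} 27.
\item Reineck J.F. (1988). Travelling wave solutions to a gradient system. \emph{Trans. Amer. Math. Soc.} 307.
\item Rinzel J., Terman D. (1982). Propagation phenomena in a bistable reaction-diffusion system.
\emph{SIAM J. Appl. Math.} 42.
\item Risler E. (2008). Global convergence toward traveling fronts in nonlinear parabolic systems with a gradient
structure. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25.
\item Volpert A.I., Volpert Vit.A., Volpert Vl.A. (1994). \emph{Traveling Wave Solutions of Parabolic Systems}.
Transl. Math. Monographs 140, Amer. Math. Soc.
\item Zlato\v{s} A. (2017). Existence and non-existence of transition fronts for bistable and ignition reactions.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34.
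\end{list}}

\end{document}
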